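\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{result}{Result}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Erd\H{o}s's Conjecture on the Large Components\\ of Polynomial Lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_n(d)$ be the largest number of components of diameter greater than $d$ which the set $\{|P|<1\}$ can have when $P$ is a monic polynomial of degree $n$. Pommerenke showed that $N_n(d)$ is unbounded for every $d<4$, and Erd\H{o}s then conjectured that $N_n(d)=o(n)$ for every $d>1$. We disprove this conjecture for all $1<d<4$ and determine the order of $N_n(d)$ uniformly in both variables: whenever it is non-zero, it is comparable to $1+(4-d)^2n$. More precisely, the supremum of the $k$-th largest diameter of a component is $4-(\frac{8\pi}{3}+o(1))\sqrt{(2k-3)/n}$ for $k\ge2$ and $k/n\to0$. The upper bound for this diameter combines the Markov-type inequality for plane continua with a decay estimate for harmonic functions having many nodal lines, and with a weighted inequality for the thickness of a lemniscate.
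\end{abstract}

\section{Introduction and statement of results}

\subsection{The number of large components}

In their 1958 paper \cite{EHP}, Erd\H{o}s, Herzog and Piranian raised a series of questions about the size and shape of the set
$$E(P):=\{z\in\C:|P(z)|<1\},$$
where $P$ is a monic polynomial of degree $n$. This set has at most $n$ components, and the example $P(z)=z^n-1$ shows that it can have $n$ components of diameter greater than $1$. On the other hand, by a theorem of P\'olya \cite{Polya}, no component has diameter greater than $4\cdot2^{-1/n}$. Chebyshev polynomials show that this bound cannot be lowered.

For $d>0$, let $N_n(d)$ denote the maximum, over all monic $P$ of degree $n$, of the number of components of $E(P)$ whose diameter exceeds $d$. Only the range $1<d<4$ is of interest. Erd\H{o}s \cite{E61} asked whether $N_n(d)$ stays bounded as $n\to\infty$ for each $d>1$. The question is Problem 4.9 in Hayman's collection \cite{HL} and Problem 511 in Bloom's list \cite{Bloom}, and Pommerenke answered it in the negative.

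\begin{result}[Pommerenke \cite{P61}]
For every $d<4$, the sequence $N_n(d)$ is unbounded.
\end{result}

Erd\H{o}s \cite{E76} then proposed the following weaker statement.

\begin{conjecture}[Erd\H{o}s]\label{conj}
For every fixed $d>1$, we have $N_n(d)=o(n)$ as $n\to\infty$.
\end{conjecture}

He suggested that $N_n(d)$ might even grow more slowly than every power of $n$, and asked how much its growth depends on $d$.

Result 1 was recently rediscovered by Huang \cite{Huang}, whose proof uses Hilbert's lemniscate theorem and gives no estimate for the degree. We are not aware of any earlier rate of growth. In the other direction, the boundary of a component is at least twice as long as its diameter. The bound $2n+o(n)$ of Fryntov and Nazarov \cite{FN} for the length of a lemniscate (see Zhang \cite{Zhang} for the sharp bound) therefore gives $N_n(d)\le(1+o(1))n/d$. This does not decide Conjecture \ref{conj}, and it never falls below $n/4$. The number of components without regard to their size, when the zeros are confined to a given set, is studied in \cite{GR}.

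\subsection{Statement of results}

Our first theorem shows that Conjecture \ref{conj} fails for every $d\in(1,4)$. It also describes the dependence on $d$.

\begin{theorem}\label{thm:1}
There are absolute constants $c,C>0$ such that, for all $n\ge1$ and $0<d<4\cdot2^{-1/n}$,
$$c\,\bigl(1+(4-d)^2n\bigr)\le N_n(d)\le 1+C(4-d)^2n.$$
\end{theorem}

We deduce this from a sharp asymptotic counterpart of P\'olya's theorem for the second and subsequent components. For $1\le k\le n$, put
$$D_{n,k}:=\sup\{d:N_n(d)\ge k\}.$$
Thus $D_{n,k}$ is the supremum of the $k$-th largest diameter of a component, and $N_n(d)\ge k$ if and only if $d<D_{n,k}$. P\'olya's theorem says that $D_{n,1}=4\cdot2^{-1/n}$.

\begin{theorem}\label{thm:2}
For $k\ge2$,
$$D_{n,k}=4-\Bigl(\frac{8\pi}{3}+o(1)\Bigr)\sqrt{\frac{2k-3}{n}},$$
where $o(1)$ tends to zero as $k/n\to0$, uniformly in $k$.
\end{theorem}

In particular, the largest diameter can be within $O(1/n)$ of $4$, but the second largest must fall short of $4$ by $(\frac{8\pi}3+o(1))/\sqrt n$. For large $k$ we obtain the following.

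\begin{corollary}\label{cor:1}
If $d\uparrow4$ and $(4-d)^2n\to\infty$, then
$$N_n(d)\sim\frac{9}{128\pi^2}\,(4-d)^2\,n.$$
\end{corollary}

At the other end of the range, Conjecture \ref{conj} predicts that the proportion $N_n(d)/n$ drops from $1$ to $0$ as $d$ passes $1$. In fact there is no jump at all.

\begin{theorem}\label{thm:3}
We have $\displaystyle\lim_{d\downarrow1}\ \liminf_{n\to\infty}N_n(d)/n=1$.
\end{theorem}

\begin{remark}\label{rem:1}
Replacing $P(z)$ by $r^{-n}P(rz)$, with $r$ slightly smaller than $1$, does not decrease the number of components of diameter greater than $d$. We may therefore restrict attention to polynomials with no critical point on $\{|P|=1\}$. The same rescaling, with $r$ on either side of $1$, shows that $N_n(d)$ is unchanged if $E(P)$ is replaced by $\{|P|\le1\}$.
\end{remark}

\subsection{Notation and Background}\label{sec:notation}

We write $\capa K$ for the logarithmic capacity of a compact set $K$, and $g_K$ for the Green function of its exterior with pole at $\infty$; see \cite{Ransford}. For a monic $P$ of degree $n$, the set $\{|P|\le1\}$ has capacity $1$, and $\log|P|\le ng_K$ for each non-degenerate continuum $K$ contained in it. Every continuum satisfies $\diam K\le4\capa K$. The area of a domain $G$ is denoted by $|G|$.

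Put $I:=[-\frac\pi2,\frac\pi2]$. We will work in the elliptic coordinates
$$z=2\rho\sin\zeta,\qquad \zeta=x+iy,\quad x\in I,$$
where $\rho>0$. The open strip $|x|<\frac\pi2$ is mapped conformally onto the plane slit along $(-\infty,-2\rho]$ and $[2\rho,\infty)$. Its vertical lines become branches of hyperbolas which separate $-2\rho$ from $2\rho$.

We will need three known results. The first is a Markov-type inequality. It is due to Pommerenke \cite{P59} with a larger constant.

\begin{result}[Eremenko \cite{Eremenko}, Theorem 1]\label{res:markov}
If $Q$ is a polynomial of degree $n$ and $K$ is a continuum, then
$\capa K\cdot\max_K|Q'|\le2^{\frac1n-1}n^2\max_K|Q|$.
\end{result}

In the other two, $G$ is the Jordan domain lying between two disjoint arcs which cross a strip $|x|<b$ from one side to the other. Thus $\partial G$ consists of these arcs and two vertical sides.

\begin{result}[see \cite{GM}, Theorem IV.6.1]\label{res:hm}
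At any point of $G$ with $|x|\le b-\alpha$, each vertical side has harmonic measure at most $\frac8\pi\exp(-\pi\alpha^2/|G|)$.
\end{result}

This is the usual $\int dx/\theta(x)$ estimate followed by the Cauchy--Schwarz inequality. Next, let $X+iY$ map $G$ conformally onto the strip $0<Y<\pi$, sending the midpoints of the left and right sides to $-\infty$ and $+\infty$. For $|x|<b$, let $\theta_x$ be the first cross-cut of $G$ on the line $\Re\zeta=x$ which separates these midpoints, and let $s(x)$ be its length. The function $s$ is measurable.

\begin{result}[Ahlfors' distortion theorem; see \cite{Nev}, Chapter IV, \S4]\label{res:ahlfors}
If $x<x'$ and $\int_x^{x'}dt/s(t)>2$, then
$$\inf_{\theta_{x'}}X-\sup_{\theta_x}X\ge\pi\int_x^{x'}\frac{dt}{s(t)}-4\pi.$$
\end{result}

In the proof of Theorem \ref{thm:2} we always write
\begin{equation}\label{eq:eps}
m:=2k-3,\qquad\eps:=\sqrt{m/n},
\end{equation}
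and limits are taken along an arbitrary sequence of pairs $(n,k)$ with $k\ge2$ and $\eps\to0$. Note that $n\eps^2\ge1$.

Section \ref{sec:2} contains the constructions. There we prove Theorem \ref{thm:3}, which already disproves Conjecture \ref{conj}, and the lower bound for $D_{n,k}$. In Section \ref{sec:3} we establish two auxiliary inequalities. In Section \ref{sec:4} we use them to prove the upper bound for $D_{n,k}$, and then deduce Theorem \ref{thm:1} and Corollary \ref{cor:1}.

\section{Proofs for the lower bounds}\label{sec:2}

\subsection{A separation lemma}

Our polynomials will be under control only on a small part of the plane. The following lemma shows that this is enough to tell their components apart.

\begin{lemma}\label{lem:sep}
Let $P$ be a non-constant polynomial. Let $\beta$ and $\sigma$ be piecewise smooth arcs which meet at exactly one point and cross transversally there. Suppose that
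\begin{itemize}
\item[i)] $|P|\ge1$ on $\beta$, and $|P|>2$ at its endpoints;
\item[ii)] $|P|\le2$ on $\sigma$, and $|P|<1$ at its endpoints.
\end{itemize}
Then the endpoints of $\sigma$ lie in different components of $\{|P|<1\}$.
\end{lemma}

\begin{proof}
By the maximum principle, $\{|P|>2\}$ is connected. Joining the endpoints of $\beta$ inside this set produces a closed curve on which $|P|\ge1$, and which $\sigma$ crosses exactly once. Its winding numbers about the two endpoints of $\sigma$ are therefore different.
\end{proof}

If $P$ has degree $n$ and leading coefficient $A$, then a linear change of variable makes $P$ monic and multiplies all diameters by $|A|^{1/n}$.

\subsection{Proof of Theorem \ref{thm:3}}

Fix $0<\eta<1$ and let $K:=\{re^{i\varphi}:0\le r\le1,\ |\varphi|\le\pi-\eta\}$. The unique equilibrium measure of the closed unit disk is not carried by $K$, so $\capa K<1$. Let $l:=\lceil\eta n\rceil$ and $j:=n-l$. Let $T$ be the monic polynomial of degree $l$ with least supremum norm $\|T\|_K$, so that $\|T\|_K^{1/l}\to\capa K$. Define
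$$P(z):=1-\frac32z^j\Bigl(1+\frac{T(z)}{8\|T\|_K}\Bigr),$$
and write $r:=\frac32|z|^j\le\frac32$.

On the radii of $K$ where $z^j>0$, we have $|P|\le|1-r|+r/8<1$. On the radii of $K$ where $z^j\le0$, we have $|P|\ge1+7r/8$, which exceeds $2$ at the outer endpoint. At least $(1-\eta/\pi)j-2$ radii of the first kind lie between two radii of the second kind.

Any two of these belong to different components. To see this, apply Lemma \ref{lem:sep}, taking for $\sigma$ the arc of a small circle about $0$ which joins them in $K$. For $\beta$ take the union of two radii of the second kind, exactly one of which meets $\sigma$.

Each of these components has diameter at least $1$. The leading coefficient $A$ of $P$ satisfies $|A|^{1/n}\to(\capa K)^{-\eta}>1$. Hence
$$\liminf_{n\to\infty}\frac{N_n(d)}n\ge(1-\eta)\Bigl(1-\frac\eta\pi\Bigr)\qquad\text{for }d<(\capa K)^{-\eta}.$$
Since $\eta$ is arbitrary and $N_n(d)\le n$, the theorem follows. \qed

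\subsection{The lower bound in Theorem \ref{thm:2}}

The model for the next construction is the function $1+t\cosh w$ with small $t>0$. Along a long stretch of the lines $\Im w=j\pi$, its modulus is alternately greater and smaller than $1$. We place these lines along the segment $[-2,2]$, with a spacing governed by a function $V$, and optimize over $V$ afterwards.

\begin{proposition}\label{prop:lower}
Let $V$ be an odd real polynomial with $V'>0$ on $I$, and put
$$J(V):=\frac1\pi\int_I\Bigl(\frac{\pi}{2V'(x)}+|x|V'(x)\Bigr)dx.$$
Then $\limsup\,(4-D_{n,k})/\eps\le4J(V)$.
\end{proposition}

\begin{proof}
Fix $0<\eta<\frac12$. Implied constants may depend on $V$ and $\eta$. Put
$$\lambda:=n\eps,\qquad a:=\frac\pi2-\eta\sqrt\eps,\qquad X_0:=\lambda V(a)-1,\qquad W(x):=V\Bigl(\frac\pi2\Bigr)-|V(x)|.$$
Then $\lambda\ge\sqrt n$ and $1/\lambda\le\eps$. Integration by parts gives $\int_IW\,dx=\int_I|x|V'\,dx$.

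The polynomial $V$ is univalent in a neighbourhood of $I$, and we use $X+iY:=\lambda V(\zeta)$ as a coordinate there. Let $\Omega$ be the set on which
$$|X|\le X_0+1,\qquad|Y|\le\Bigl(\frac m2+\eta\Bigr)\pi.$$
Since $m/\lambda=\eps$, Taylor's formula shows that for $x+iy\in\Omega$,
\begin{equation}\label{eq:omega}
|x|\le a+O(\eps^2),\qquad|y|\le\frac{(1+2\eta)\pi\eps}{2V'(x)}+O(\eps^2),\qquad X=\lambda\bigl(V(x)+O(\eps^2)\bigr).
\end{equation}
We identify $\Omega$ with its conformal image under $z=2\sin\zeta$. On $\Omega$ we have
\begin{equation}\label{eq:r}
r:=\frac{\cosh X}{\cosh X_0}\ge\frac12e^{|X|-X_0}\ge e^{-\lambda(W(x)+o(1))}.
\end{equation}
Our model function is
$$F(z):=1+(-1)^k\frac{\cosh(\lambda V(\zeta))}{\cosh X_0}.$$
It is holomorphic in the plane slit along $(-\infty,-2]$ and $[2,\infty)$.

\medskip\noindent
\emph{Step 1: a polynomial $S$ of degree less than $n$ with $S-F=o(r)$ on $\Omega$.}
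Let $\rho:=\sin a$ and $t:=\eta\sqrt\eps/4$, and consider the filled ellipses $\mathcal E_\tau:=\{2\rho\sin\xi:|\Im\xi|\le\tau\}$. Since $\rho\cosh2t=\cos4t\cosh2t<1$, the function $F$ is holomorphic on $\mathcal E_{2t}$. Moreover $|F|\le e^{O(\lambda)}$ there, because $\zeta$ stays bounded.

We claim that $\Omega\subset\mathcal E_t$. For $z\in\Omega$, (\ref{eq:omega}) gives $\cos^2x\ge1-\rho^2-O(\eps^2)$, and we have $1-\rho^2=O(\eps)$. Hence
$$\frac{(\Re z)^2+(\Im z)^2\coth^2t}{4}\le1-(1-O(\eps))\cos^2x+O(\eps^2)\le\rho^2+O(\eps^2)<\rho^2\cosh^2t,$$
which is the claim.

Now we follow Bernstein and expand $F$ in the Chebyshev polynomials of $[-2\rho,2\rho]$, normalized to have norm $1$ on that segment. The $j$-th coefficient is at most $2e^{-2jt}\max_{\mathcal E_{2t}}|F|$ in modulus, and the $j$-th polynomial is bounded by $e^{jt}$ on $\mathcal E_t$. The sum $S$ of the terms with $j<n$ therefore satisfies
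$$|S-F|\le t^{-1}e^{O(\lambda)-nt}\qquad\text{on }\Omega.$$
Here $t^{-1}=O(n^{1/4})$ and $nt/\lambda\to\infty$. By (\ref{eq:r}), the right-hand side is $o(r)$.

\medskip\noindent
\emph{Step 2: a monic polynomial which is small on $\Omega$.}
Choose a real cosine polynomial $H(x)=h_0+\sum_{j=1}^lh_j\cos j(\frac\pi2-x)$, with $l\ge1$, such that
$$\Bigl|H(x)-W(x)-\frac{(1+2\eta)\pi}{2V'(x)}\Bigr|\le\eta\qquad\text{on }I.$$
Averaging over $I$ gives $h_0\le(1+2\eta)J(V)+\eta$. Let $\omega:=ie^{-i\zeta}$, so that $z=\omega+1/\omega$ and $|\omega|=e^y$. With $N:=\lfloor(n-1)/l\rfloor$, put
$$A(\omega):=\Bigl(1-\frac\lambda N\sum_{j=1}^lh_j\omega^j\Bigr)^N,\qquad T(z):=\omega^nA(1/\omega)+\omega^{-n}A(\omega).$$
This is the form of the classical Bernstein--Szeg\H{o} polynomials. As $A(0)=1$ and $\deg A<n$, the function $T$ is a monic polynomial of degree $n$ in $z$.

On $\Omega$ both $\lambda/N$ and $y$ are $O(\eps)$, so
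$$\log|A(\omega^{\pm1})|=-\lambda\bigl(H(x)-h_0+O(\eps)\bigr).$$
Using the bound for $|y|$ in (\ref{eq:omega}), we get
$$|T|\le2\exp\bigl(n|y|-\lambda(H(x)-h_0+O(\eps))\bigr)\le e^{\lambda(h_0+\eta-W(x)+o(1))}.$$
Together with (\ref{eq:r}) and Step 1, this shows that
$$P:=S+e^{-\lambda(h_0+2\eta)}T$$
satisfies $P-F=o(r)$ uniformly on $\Omega$.

\medskip\noindent
\emph{Step 3: the components.}
Put $\gamma:=\sin\eta\pi$. Recall that $|\cosh(X+iY)|\le\cosh X$ and $\Re\cosh(X+iY)=\cosh X\cos Y$. For small $\eps$ we may thus write $P=1+rw$ on $\Omega$, where
$$|w|\le\frac54,\qquad|\Re w-(-1)^k\cos Y|\le\frac\gamma4.$$
Let $Y_j:=j\pi$ for $|j|\le k-2$, and $Y_{\pm(k-1)}:=\pm(\frac m2+\eta)\pi$.

For the $k-1$ indices $j\equiv k\pmod2$, we have $(-1)^k\cos Y_j=1$. Hence $|P|\ge1+3r/4$ on the arc $Y=Y_j$ of $\Omega$. At its endpoints $r\ge\cosh1>\frac43$, so $|P|>2$ there.

For the other $k$ indices, we have $(-1)^k\cos Y_j\le-\gamma$. On the arc
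$$Y=Y_j,\qquad|X|\le X_0-\log(4/\gamma),$$
we have $r\le\gamma/2$, and so $|P|^2\le1-\frac32r\gamma+\frac{25}{16}r^2<1$. The endpoints of this arc have $\zeta=\pm a+O(\eps)$, that is, $z=\pm(2-\eta^2\eps)+o(\eps)$.

Finally, $|P|\le2$ on the arc $X=0$. By Lemma \ref{lem:sep}, the $k$ arcs just described lie in $k$ different components of $\{|P|<1\}$. The $n$-th root of the leading coefficient of $P$ is $e^{-\eps(h_0+2\eta)}$. Therefore
$$D_{n,k}\ge\bigl(4-2\eta^2\eps-o(\eps)\bigr)e^{-\eps(h_0+2\eta)},$$
and $\limsup\,(4-D_{n,k})/\eps\le4h_0+8\eta+2\eta^2$. It remains to let $\eta\to0$.
\end{proof}

The integrand in $J(V)$ is smallest when $V'(x)=\sqrt{\pi/(2|x|)}$. Approximate $\sqrt{\pi/(2|x|+\delta)}$ uniformly on $I$ by even polynomials, and then let $\delta\to0$. This gives
$$\inf_VJ(V)=\frac1\pi\int_I\sqrt{2\pi|x|}\,dx=\frac{2\pi}3.$$
We have thus proved that
\begin{equation}\label{eq:lower}
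\limsup\frac{4-D_{n,k}}{\eps}\le\frac{8\pi}3.
\end{equation}

\section{Two auxiliary inequalities}\label{sec:3}

\subsection{A weighted inequality for the thickness of a lemniscate}

The first lemma limits both the thickness of a set on which a monic polynomial is small and how small the polynomial can be there. For $w=0$ it is a length--area estimate of the classical Gr\"otzsch type.

\begin{lemma}\label{lem:energy}
Let $Q$ be a monic polynomial of degree $n$, and let $\rho>0$. Let $s\ge0$ be a measurable function and $w$ a real Lipschitz function on $I$. Suppose that for every $|x|<\frac\pi2$ there are $y_-,y_+\in[-3,3]$ with $y_+-y_-\ge s(x)$ and
$$\bigl|Q(2\rho\sin(x+iy_\pm))\bigr|\le e^{-nw(x)}.$$
Then
$$\int_I(s+2w)\,dx\le2\pi\log\frac1\rho+2\int_I(w^2+w'^2)\,dx.$$
\end{lemma}

\begin{proof}
The function $v(\zeta):=\frac1n\log|Q(2\rho\sin\zeta)|$ is defined on the cylinder $\C/2\pi\mathbb Z$ and is invariant under $\zeta\mapsto\pi-\zeta$. As $y\to\pm\infty$, we have $v=|y|+\log\rho+O(e^{-|y|})$ and $v_y=\pm1+O(e^{-|y|})$.

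Let $\chi(y):=\min\{1,(4-|y|)^+\}$ and $h:=w(x)\chi(y)$ for $x\in I$. Since $\chi$ is even, $h$ extends to a Lipschitz function on the cylinder with the same invariance as $v$.

Put $g:=(v+h)^+$. This function vanishes near the singularities of $v$, and $\nabla g\cdot\nabla v=|\nabla g|^2-\nabla g\cdot\nabla h$ almost everywhere. Apply Green's formula to $\nabla g\cdot\nabla v$ on the part $|y|<R$ of the cylinder, and halve the result by symmetry. In terms of $G:=g-h/2$, we obtain
\begin{equation}\label{eq:green}
\iint_{I\times[-R,R]}|\nabla G|^2=2\pi(R+\log\rho)+\frac14\iint_{I\times\mathbb R}|\nabla h|^2+o(1)\qquad(R\to\infty).
\end{equation}

Now fix $x$. At the points $x+iy_\pm$ we have $g=0$, and so $G=-w(x)/2$. Since $G_y^2\ge2G_y-1$,
$$\int_{y_+}^RG_y^2\,dy\ge R+2\log\rho+w(x)+y_++o(1).$$
In the same way, the integral over $[-R,y_-]$ is at least $R+2\log\rho+w(x)-y_-+o(1)$. The errors are uniform in $x$. Hence the left-hand side of (\ref{eq:green}) is at least
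$$2\pi R+4\pi\log\rho+\int_I(s+2w)\,dx+o(1).$$
The lemma follows, because $\int\chi^2\le8$ and $\int\chi'^2=2$.
\end{proof}

\subsection{Decay along many nodal lines}

The principle that many sign changes force a harmonic function to grow goes back to Gelfond; see \cite{NPS}. We need a version in a long rectangle, with an asymptotically exact exponent.

\begin{lemma}\label{lem:decay}
For each $0<\eta<1$ there is a constant $C_\eta$ with the following property. Let $\mu\ge1$ be an integer, and let $f$ be holomorphic in the rectangle $X_1<X<X_2$, $0<Y<\pi$. Suppose that $u:=\Re f$ satisfies $|u|\le1$, vanishes continuously on the horizontal sides, and has at least $\mu-1$ zeros on each open vertical segment across the rectangle. Then there is a real number $\varphi$ such that
$$|f(X+iY)-i\varphi|\le\exp\bigl(-(1-\eta)\mu\Delta+C_\eta\mu\bigr)$$
whenever $\Delta:=\min\{X-X_1,X_2-X\}\ge1$.
\end{lemma}

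\begin{proof}
By reflection, $f$ extends to a $2\pi i$-periodic holomorphic function on the strip $X_1<X<X_2$, with $u$ odd in $Y$. Its mean over a period is an imaginary constant $i\varphi$. Subtracting it, we assume that the mean is zero. Let $M(X):=\max_Y|f(X+iY)|$. The gradient estimate for harmonic functions in a disk of radius $1$ gives
\begin{equation}\label{eq:M}
M(X)\le\pi\max_Y|f'(X+iY)|\le2\pi\sup_{|X'-X|<1,\ Y\in\mathbb R}|u(X'+iY)|.
\end{equation}

Let $X'$ be at distance greater than $\Lambda>0$ from $X_1$ and $X_2$. The function
$$g(Y):=\tfrac12\bigl(f(X'+iY)-f(X'-iY)\bigr)$$
is holomorphic and $2\pi$-periodic for $|\Im Y|\le\Lambda$. It equals $u(X'+iY)$ for real $Y$, so it has $2\mu$ real zeros $Y_1,\dots,Y_{2\mu}$ which are distinct modulo $2\pi$. The product $\prod_j\sin\frac12(Y-Y_j)$ is $2\pi$-periodic. Its modulus is at most $1$ on the real axis, and at least $\sinh^{2\mu}(\Lambda/2)$ on the lines $|\Im Y|=\Lambda$. Dividing $g$ by this product and applying the maximum principle, we find
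\begin{equation}\label{eq:u}
\max_{Y\in\mathbb R}|u(X'+iY)|\le\sinh^{-2\mu}(\Lambda/2)\,\max\{M(X'-\Lambda),M(X'+\Lambda)\}.
\end{equation}

Choose $\Lambda=\Lambda(\eta)$ so that $2\pi\sinh^{-2}(\Lambda/2)\le e^{-(1-\eta)(\Lambda+1)}$. Let $M^*(t)$ be the supremum of $M(X)$ over those $X$ with $\Delta\ge t$. By (\ref{eq:M}) and (\ref{eq:u}),
$$M^*(1)\le2\pi,\qquad M^*(t+\Lambda+1)\le e^{-(1-\eta)\mu(\Lambda+1)}M^*(t)\quad(t\ge1).$$
Iteration gives $M^*(t)\le2\pi e^{-(1-\eta)\mu(t-\Lambda-2)}$, as required.
\end{proof}

\section{The upper bound and proof of Theorem \ref{thm:2}}\label{sec:4}

In view of (\ref{eq:lower}), Theorem \ref{thm:2} is a consequence of the following statement. We keep the notation (\ref{eq:eps}).

\begin{proposition}\label{prop:upper}
Let $\tau>0$. Suppose that along a sequence with $\eps\to0$ there are monic polynomials $P$ of degree $n$ for which $E(P)$ has $k$ components $U_1,\dots,U_k$ of diameter greater than $4-\tau\eps$. Then $\tau\ge8\pi/3$.
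\end{proposition}

The boundaries of these components form a thin bundle of long curves. We will show that $P$ is extremely close to a constant on this bundle, and the thinner the bundle, the closer it is. Lemma \ref{lem:energy} sets a limit to this.

By Remark \ref{rem:1}, we may assume that $P$ has no critical point on $\{|P|=1\}$. The curves $\partial U_j$ are then disjoint analytic Jordan curves. After a rigid motion, $U_1$ contains the points $\pm2\rho$, where
$$\rho:=1-\tau\eps/4.$$
All statements below are made for sufficiently small $\eps$. We first locate the components.

\begin{lemma}\label{lem:position}
\begin{itemize}
\item[i)] Every continuum of diameter at least $1$ in $\{|P|\le1\}$ lies in $\{|z|\le12\}$.
\item[ii)] Each $U_j$ contains a point within $o(1)$ of $2$ and a point within $o(1)$ of $-2$, uniformly in $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Continua in $\{|P|\le1\}$ have diameter at most $4$. In particular $U_1\subset\{|z|\le4\}$. Let $K$ be a continuum as in i), at distance $\delta>0$ from $\overline{U_1}$. Both sets have capacity at least $\frac14$, and their union has capacity at most $1$. The energy of the average of their equilibrium measures gives $\frac12\log\frac14+\frac12\log\delta\le0$. Thus $\delta\le4$, and i) follows.

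For ii), let $K:=\overline{U_j}$, where $j$ may vary along the sequence. Passing to a subsequence, we may assume that two points of $U_j$ tend to limits $z_1,z_2$ with $|z_1-z_2|=4$. We may also assume that the conformal maps of $\{|\omega|>1\}$ onto the exterior of $K$ converge. Since $\rho\le\capa K\le1$, the limit has the form $\omega+b_0+b_1/\omega+\cdots$, and it omits $z_1$ and $z_2$.

An omitted value $z$ of such a map satisfies $|z-b_0|\le2$, with equality only if the omitted set is a segment of length $4$ (see \cite[\S1.2]{PomBook}). Hence the omitted set is $[z_1,z_2]$, and $g_K\to g_{[z_1,z_2]}$ uniformly on $|z|=20$.

On this circle the function $g_K-\frac1n\log|P|$ is non-negative. By Jensen's formula its mean is at most $\log(1/\rho)$, which tends to $0$. The same argument applies to $\overline{U_1}$ and the points $\pm2\rho$. The Green functions of $[z_1,z_2]$ and $[-2,2]$ therefore agree on the circle, hence outside it, and so $\{z_1,z_2\}=\{-2,2\}$.
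\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}

Fix small $\alpha,\eta>0$ and put $x_j:=\frac\pi2-j\alpha$ for $j=1,\dots,4$. Let
$$p(\zeta):=P(2\rho\sin\zeta),\qquad u:=\log|p|.$$
By Sard's theorem we can choose $\alpha$ so that the lines $x=\pm x_1$ are transversal to $\{u=0\}$ for every polynomial of the sequence. Positive constants $c,C$ may depend on $\tau,\alpha,\eta$ and may change from line to line. The inequality $\log|P|\le ng_{\overline{U_1}}$ and Cauchy's estimate give
\begin{equation}\label{eq:growth}
u\le Cn\quad\text{and}\quad\log|p'|\le Cn\qquad\text{for }|y|\le3.
\end{equation}
Note that $|z|\le12$ implies $|y|\le3$. Since $U_1$ is connected and contains $\pm2\rho$, it follows that
\begin{equation}\label{eq:meets}
\text{for every }|x|<\tfrac\pi2\text{ there is }y\in[-3,3]\text{ with }|p(x+iy)|<1.
\end{equation}

\medskip\noindent
\emph{Step 1: the bundle.}
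Call a component of $\{u=0\}\cap\{|x|<x_1\}$ a \emph{crossing} if it joins the two sides of the strip $|x|<x_1$. By Lemma \ref{lem:position} ii), each Jordan curve $\partial U_j$ reaches beyond both sides, and so it contains at least two crossings. Number all the crossings from below as $\Gamma_1,\dots,\Gamma_L$, where $L\ge2k$. By Lemma \ref{lem:position} i), they lie in $|y|\le3$.

The remaining components of $\{u=0\}$ in the strip are closed curves, or arcs with both ends on one side. They do not separate consecutive crossings, and they do not separate $\Gamma_1$ from the lower end of the strip. Since $u$ is positive far below and changes sign across each crossing, it is positive just above $\Gamma_i$ for even $i$, and just below $\Gamma_i$ for odd $i$.

Let $B_{i,j}$ be the part of the strip between $\Gamma_i$ and $\Gamma_j$. Apply Lemma \ref{lem:energy} with $Q=P$ and $w=0$. For $|x|<x_1$ use the lowest and highest points of $\overline{B_{1,L}}$ on the vertical line, and for the other $x$ use (\ref{eq:meets}). We obtain
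\begin{equation}\label{eq:area}
|B_{1,L}|\le2\pi\log(1/\rho)\le C\eps.
\end{equation}

Call the $k-1$ domains $B_{2,3},B_{4,5},\dots,B_{2k-2,2k-1}$ \emph{gaps}, and call a gap \emph{thin} if its area is at most $1/k$. By (\ref{eq:area}), at most $C\eps k$ gaps are not thin. Let $\Gamma_i$ be the lower side of the first thin gap, and $\Gamma_j$ the upper side of the last one. Put $B:=B_{i,j}$ and $\mu:=j-i$. Since $k\le2m$,
\begin{equation}\label{eq:mu}
(1-C\eps)m\le\mu\le m.
\end{equation}
A thin gap has area at most $\min\{1/k,C\eps\}\le C/\nu$, where
$$\nu:=n\eps^2+1/\eps\ge n^{1/3}.$$
In particular, any fixed power of $n$ can be absorbed in a factor $e^{-c\nu}$.

Let $X+iY$, $\theta_x$ and $s(x)$ be defined for the domain $B$ as in Section \ref{sec:notation}. Each $\theta_x$ joins $\Gamma_i$ to $\Gamma_j$. By (\ref{eq:area}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:long}
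\int_x^{x'}\frac{dt}{s(t)}\ge\frac c\eps\qquad\text{whenever }x'-x\ge\alpha.
\end{equation}
Put $X_-:=\sup_{\theta_{-x_2}}X$ and $X_+:=\inf_{\theta_{x_2}}X$, and consider the rectangles
$$R_t:=\{X_-+t<X<X_+-t,\ 0<Y<\pi\},\qquad t\ge0.$$
We identify them with their preimages in $B$. They lie between $\theta_{-x_2}$ and $\theta_{x_2}$, and their horizontal sides are arcs of $\Gamma_i$ and $\Gamma_j$. By Result \ref{res:ahlfors} and (\ref{eq:long}), we can fix $\ell=c/\eps$ so that $\theta_{-x_3}$ and $\theta_{x_3}$ lie in $R_{2\ell}$.

\medskip\noindent
\emph{Step 2: $p$ is nearly constant on $R_{2\ell}$.}
Let $G$ be the first thin gap. By (\ref{eq:growth}), Result \ref{res:hm} and the two-constants theorem, $u\le e^{-c\nu}$ at the points of $G$ with $|x|\le x_2$. By the maximum principle, the same bound holds on the part of $G$ between $\theta_{-x_2}$ and $\theta_{x_2}$, and hence on $G\cap R_0$.

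Define $\tilde u$ on the vertical strip $X_-<X<X_+$ to be $u^+$ on $G\cap R_0$ and zero elsewhere. It is subharmonic, and $0\le\tilde u\le e^{-c\nu}$. Since $u>0$ just above $\Gamma_i$, the measure $\nabla^2\tilde u$ equals $|d\arg p|$ on the lower side of $R_0$. Let $\psi(X)\ge0$ be a smooth cut-off function supported in $(X_-,X_+)$, equal to $1$ on $[X_-+1,X_+-1]$, with $\int|\psi''|\le C$. The variation of $\arg p$ along the lower side of $R_1$ is then at most
$$\iint\psi\,\nabla^2\tilde u=\iint\psi''\,\tilde u\le Ce^{-c\nu}.$$
So $p$ differs from a unimodular constant by at most $Ce^{-c\nu}$ on this side.

This side meets the lines $x=\pm x_3$, so its image in the $z$-plane is a continuum of diameter at least $1$. Result \ref{res:markov}, applied to $P$ minus the constant, gives $|p'|\le e^{-c\nu}$ there. Here $p'$ always denotes the derivative with respect to $\zeta$. Using the last thin gap, we reach the same two conclusions on the upper side of $R_1$.

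At the points of $R_\ell$, the vertical sides of $R_1$ have harmonic measure $O(e^{-\ell})$. Moreover $ne^{-\ell}=o(n\eps^2)=o(\nu)$. Hence (\ref{eq:growth}) and the two-constants theorem give $|p'|\le e^{-c\nu}$ throughout $R_\ell$.

By the length--area principle, every unit interval of values of $X$ contains one for which the vertical segment corresponds to a cross-cut of $B$ of length at most $\sqrt{\pi|B|}\le1$. Choose such a segment within distance $1$ of each end of $R_\ell$. On the boundary of the rectangle between these two segments, $p$ is within $o(1)$ of a single unimodular constant. By the maximum principle, this also holds inside. Consequently $\log p$ has a holomorphic branch on $R_{2\ell}$, and $|u|\le1$ there.

\medskip\noindent
\emph{Step 3: the exact rate of decay.}
Each of the $\mu-1$ disjoint crossings $\Gamma_{i+1},\dots,\Gamma_{j-1}$ meets both $\theta_{-x_2}$ and $\theta_{x_2}$. It therefore meets every vertical segment across $R_{2\ell}$. Thus Lemma \ref{lem:decay} applies to $f=\log p$ on $R_{2\ell}$. Let $\varphi$ be the number it provides, and note that $|p-e^{i\varphi}|\le e|f-i\varphi|$.

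Let $|x|\le x_4$. By Result \ref{res:ahlfors}, the distance $\Delta$ from a point of $\theta_x$ to the vertical sides of $R_{2\ell}$ satisfies
$$\Delta\ge\pi\min\Bigl\{\int_{-x_3}^x\frac{dt}{s(t)},\int_x^{x_3}\frac{dt}{s(t)}\Bigr\}-4\pi.$$
By (\ref{eq:long}), replacing $x_3$ by $x_4$ lowers this minimum by at least $c/\eps$, which absorbs the additive constants here and in Lemma \ref{lem:decay}. In view of (\ref{eq:mu}), we conclude that on the closure of $\theta_x$,
\begin{equation}\label{eq:decay}
\frac1n\log|p-e^{i\varphi}|\le-\kappa\min\Bigl\{\int_{-x_4}^x\frac{dt}{s(t)},\int_x^{x_4}\frac{dt}{s(t)}\Bigr\},\qquad\kappa:=(1-2\eta)\pi\eps^2.
\end{equation}

\medskip\noindent
\emph{Step 4: conclusion.}
Put $\tilde s:=s+\eta\eps$. Define
$$w_0(x):=\kappa\min\Bigl\{\int_{-x_4}^x\frac{dt}{\tilde s(t)},\int_x^{x_4}\frac{dt}{\tilde s(t)}\Bigr\}\qquad\text{for }|x|\le x_4,$$
and $w_0:=0$ on the rest of $I$. Then $w_0$ and $w_0'$ are $O(\eps)$.

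We apply Lemma \ref{lem:energy} to the monic polynomial $Q:=P-e^{i\varphi}$, with $w:=w_0-\frac1n\log2$. For $|x|\le x_4$ we use the endpoints of $\theta_x$, where the hypothesis holds by (\ref{eq:decay}). For the other $x$ we take thickness zero and use the point given by (\ref{eq:meets}), where $|Q|\le2$. Since $1/n\le\eps^2$, the result is
\begin{equation}\label{eq:main}
\int_{-x_4}^{x_4}(\tilde s+2w_0)\,dx\le\frac{\pi\tau\eps}2+\pi\eta\eps+O(\eps^2).
\end{equation}

Let $x_*$ be the point at which the two integrals defining $w_0$ are equal. By Fubini's theorem and the inequality of the arithmetic and geometric means, the left-hand side of (\ref{eq:main}) is
$$\int_{-x_4}^{x_4}\Bigl(\tilde s+\frac{2\kappa|x-x_*|}{\tilde s}\Bigr)dx\ge2\sqrt{2\kappa}\int_{-x_4}^{x_4}|x-x_*|^{1/2}dx\ge\frac83\sqrt{2\kappa}\,x_4^{3/2}.$$
Divide by $\eps$ and let $\eps\to0$. Then let $\eta\to0$ and $\alpha\to0$. We arrive at
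$$\frac{\pi\tau}2\ge\frac83\sqrt{2\pi}\,\Bigl(\frac\pi2\Bigr)^{3/2}=\frac{4\pi^2}3,$$
that is, $\tau\ge8\pi/3$. This proves Proposition \ref{prop:upper}, and with it Theorem \ref{thm:2}. \qed

\subsection{Proofs of Theorem \ref{thm:1} and Corollary \ref{cor:1} from Theorem \ref{thm:2}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We claim that there are absolute constants $c_1,C_1>0$ such that
\begin{equation}\label{eq:two}
c_1\sqrt{k/n}\le4-D_{n,k}\le C_1\sqrt{k/n}\qquad(2\le k\le n).
\end{equation}
By Theorem \ref{thm:2}, there is an absolute constant $\sigma\in(0,1)$ such that (\ref{eq:two}) holds for $k\le\sigma n$. Suppose that $k>\sigma n$. The upper estimate then holds as soon as $C_1\ge4/\sqrt\sigma$. For the lower estimate, it suffices to bound $4-D_{n,k}$ away from zero. If $\sigma n\ge2$, this follows from $D_{n,k}\le D_{n,\lfloor\sigma n\rfloor}$. If $\sigma n<2$, it follows from $D_{n,k}\le D_{n,1}\le4\cdot2^{-\sigma/2}$. This proves the claim.

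Now let $0<d<D_{n,1}$, so that $N:=N_n(d)\ge1$. If $N\ge2$, then $d<D_{n,N}$, and (\ref{eq:two}) gives $N\le c_1^{-2}(4-d)^2n$. If $N<n$, then $d\ge D_{n,N+1}$, and (\ref{eq:two}) gives $2N\ge N+1\ge C_1^{-2}(4-d)^2n$. If $N=n$, then $N\ge(4-d)^2n/16$. These estimates, together with $N\ge1$, prove the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
Since $(4-d)^2n\to\infty$, we eventually have $d<D_{n,1}$. By Theorem \ref{thm:1}, the number $N:=N_n(d)$ satisfies $N\to\infty$ and $N/n\to0$. As $D_{n,N+1}\le d<D_{n,N}$, Theorem \ref{thm:2} yields $4-d\sim\frac{8\pi}3\sqrt{2N/n}$. Solving for $N$ gives the assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bloom} T. F. Bloom, Erd\H{o}s Problem \#511, \texttt{https://www.erdosproblems.com/511}.

\bibitem{E61} P. Erd\H{o}s, Some unsolved problems, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 6 (1961), 221--254.

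\bibitem{E76} P. Erd\H{o}s, Extremal problems on polynomials, in: Approximation Theory II, Academic Press, New York, 1976, 347--355.

\bibitem{EHP} P. Erd\H{o}s, F. Herzog and G. Piranian, Metric properties of polynomials, J. Analyse Math. 6 (1958), 125--148.

\bibitem{Eremenko} A. Eremenko, A Markov-type inequality for arbitrary plane continua, Proc. Amer. Math. Soc. 135 (2007), 1505--1510.

\bibitem{FN} A. Fryntov and F. Nazarov, New estimates for the length of the Erd\H{o}s--Herzog--Piranian lemniscate, arXiv:0808.0717.

\bibitem{GM} J. B. Garnett and D. E. Marshall, Harmonic Measure, Cambridge University Press, 2005.

\bibitem{GR} S. Ghosh and K. Ramachandran, Number of components of polynomial lemniscates: a problem of Erd\H{o}s, Herzog, and Piranian, arXiv:2312.13673.

\bibitem{HL} W. K. Hayman and E. F. Lingham, Research Problems in Function Theory, Fiftieth Anniversary Edition, Springer, 2019.

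\bibitem{Huang} L. Huang, Many lemniscates with large diameter, arXiv:2509.11597.

\bibitem{NPS} F. Nazarov, L. Polterovich and M. Sodin, Sign and area in nodal geometry of Laplace eigenfunctions, Amer. J. Math. 127 (2005), 879--910.

\bibitem{Nev} R. Nevanlinna, Analytic Functions, Springer, 1970.

\bibitem{Polya} G. P\'olya, Beitrag zur Verallgemeinerung des Verzerrungssatzes auf mehrfach zusammenh\"angende Gebiete, Sitzungsber. Preuss. Akad. Wiss. Berlin (1928), 228--232 and 280--282.

\bibitem{P59} Ch. Pommerenke, On the derivative of a polynomial, Michigan Math. J. 6 (1959), 373--375.

\bibitem{P61} Ch. Pommerenke, On metric properties of complex polynomials, Michigan Math. J. 8 (1961), 97--115.

\bibitem{PomBook} Ch. Pommerenke, Univalent Functions, Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem{Ransford} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.

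\bibitem{Zhang} T. Zhang, A proof of the Erd\H{o}s--Herzog--Piranian lemniscate conjecture, arXiv:2611.12830.

\end{thebibliography}

\end{document}
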